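\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\title[Fixed points and commutators of bounded order]
{Exponent of a finite group whose fixed points and commutators under a coprime automorphism have bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. Write $G_\phi$ for its fixed-point subgroup and $G_{-\phi}$ for the set of commutators $x^{-1}x^\phi$. Two results are obtained.

\noindent 1. If all elements of $G_\phi\cup G_{-\phi}$ have order dividing $e$, then $G$ has $(e,n)$-bounded exponent. Rodrigues and Shumyatsky proved this assuming that each such element lies in a $\phi$-invariant subgroup of exponent dividing $e$.

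\noindent 2. Let $L$ be a finitely generated positively graded Lie algebra over $\mathbb F_p$ with a polynomial identity and a graded automorphism $\phi$ of order prime to $p$. If the homogeneous fixed points and the homogeneous elements $a^\phi-a$ are ad-nilpotent of bounded index, then $L$ is nilpotent.
\end{abstract}
\maketitle

\section{Introduction}

For an automorphism $\phi$ of a group $G$, let $G_\phi$ be the subgroup of fixed points and put $G_{-\phi}=\{x^{-1}x^\phi;\ x\in G\}$. If $G$ is finite and its order is prime to that of $\phi$, the automorphism is called coprime. Our starting point is a result of Rodrigues and Shumyatsky \cite[Theorem 1.2]{rs}.

\begin{theorem}\label{old}
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. If every element of $G_\phi\cup G_{-\phi}$ lies in some $\phi$-invariant subgroup of exponent dividing $e$, then $G$ has $(e,n)$-bounded exponent.
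\end{theorem}

Here and below, a quantity is called $(a,b,\dots)$-bounded if it has an upper bound that depends on $a,b,\dots$ alone.

When $n=2$ the hypothesis just says that the elements of $G_\phi\cup G_{-\phi}$ have order dividing $e$, and the result is due to Shumyatsky \cite{shu99}. For larger $n$ it restricts all products of the elements $x,x^\phi,x^{\phi^2},\dots$, where $x\in G_{-\phi}$. Whether the orders of the elements of $G_\phi\cup G_{-\phi}$ by themselves control the exponent was left open in \cite{rs}. The later work that we know of keeps hypotheses of other kinds. In \cite{rs21} the order of $\phi$ is prime and the rank of $G_\phi$ is bounded, while the recent profinite results in \cite{ks26} assume that $\phi$-orbits generate nilpotent subgroups. We show that no additional hypothesis is needed.

\begin{theorem}\label{main}
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. If $x^e=1$ for all $x\in G_\phi\cup G_{-\phi}$, then $G$ has $(e,n)$-bounded exponent.
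\end{theorem}

The question in \cite{rs} is worded as asking for a bound in terms of $e$ alone. Our bound, like that of Theorem \ref{old}, involves $n$, and we do not decide whether this can be avoided. The theorem extends to soluble groups of automorphisms.

\begin{corollary}\label{sol}
Let $A$ be a soluble group of automorphisms of a finite group $G$, with $(|A|,|G|)=1$. If all elements of $C_G(A)$ and all commutators $x^{-1}x^a$, where $x\in G$ and $a\in A$, have order dividing $e$, then $G$ has $(e,|A|)$-bounded exponent.
\end{corollary}

The proof of Theorem \ref{old} applies Zelmanov's nilpotency theorem to a Lie algebra over $\mathbb F_p$, using eigenvectors of $\phi$ as generators. Unless $n$ divides $p-1$, this requires an extension of the ground field. An eigenvector is then only a linear combination of ad-nilpotent elements, and the invariant subgroups of exponent $e$ are what makes it ad-nilpotent. We replace that step by the next theorem. For a Lie algebra $L$, the symbols $L_\phi$ and $L_{-\phi}$ denote the subalgebra of fixed points and the subspace $\{a^\phi-a;\ a\in L\}$.

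\begin{theorem}\label{lie}
Let $L=\bigoplus_{i\geq1}L(i)$ be a graded Lie algebra over $\mathbb F_p$ that is generated by $L(1)$, where $\dim L(1)\leq m$, and satisfies a multilinear identity $f\equiv0$. Let $\phi$ be an automorphism of $L$ preserving the grading, with $\phi^n=1$ and $p\nmid n$. Suppose that every homogeneous element of $L_\phi\cup L_{-\phi}$ is ad-nilpotent of index at most $e$. Then $L$ is nilpotent of $(e,f,m,n,p)$-bounded class.
\end{theorem}

The proof rests on a counting principle. In the presence of an identity, a long product of adjoint operators vanishes if its factors are sufficiently concentrated on sets that act nilpotently (Lemma \ref{tight}). From a counterexample to Theorem \ref{lie} we construct a smaller one, all of whose elements are sums of commutators with finitely many prescribed fixed points. Iterating this, we obtain nonzero products that the principle forbids.

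Several ingredients come from earlier work. Lemma \ref{rearr} is a form of Shirshov's argument on divisible words \cite{shir}. Lemma \ref{drop} and parts (3) and (4) of Lemma \ref{basic} are variants of lemmas in Sections 2 and 3 of Zelmanov's paper \cite{zel}. The device of moving an eigenvector into the fixed-point subalgebra goes back to Higman \cite{hig}, and the passage from groups to Lie algebras follows \cite{rs}. Peng and Yang \cite{py} have recently adapted Zelmanov's method, for a different purpose, to certain graded algebras spanned by ad-nilpotent elements. Their results are not used here.

Sections 2 and 3 collect background on groups and Lie algebras. Section 4 contains the counting principle, which is applied to graded algebras in Section 5. Theorem \ref{lie} is proved in Section 6, and Theorem \ref{main} and its corollary in Section 7.

\section{Preliminaries}

We need only standard facts about coprime action \cite[Section 6.2]{go}.

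\begin{lemma}\label{coprime}
Let $\phi$ be a coprime automorphism of a finite group $G$.
\begin{enumerate}
\item The fixed points of $\phi$ in a quotient by a $\phi$-invariant normal subgroup are images of elements of $G_\phi$.
\item The set $G_\phi\cup G_{-\phi}$ generates $G$.
\item For every prime $p$, some Sylow $p$-subgroup of $G$ is $\phi$-invariant.
\end{enumerate}
\end{lemma}

A finite $p$-group $H$ is powerful if $[H,H]\leq H^p$ for odd $p$, or $[H,H]\leq H^4$ for $p=2$. The next property is from \cite{lm}.

\begin{lemma}\label{powerful}
A powerful $p$-group generated by elements of order dividing $e$ has exponent dividing $e$.
\end{lemma}

\section{Lie-theoretic tools}

Long commutators are left-normed, and $[x,{}_ta]$ stands for $[x,a,\dots,a]$ with $t$ copies of $a$. Operators act on the right, so that $x\ad a=[x,a]$. The element $a$ is ad-nilpotent of index at most $e$ if $(\ad a)^e=0$. The following is Zelmanov's theorem \cite{zel}; for the bound see \cite{ks99}.

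\begin{theorem}\label{zel}
Let $L$ be a Lie algebra over a field that satisfies a polynomial identity and is generated by $m$ elements. If all commutators in the generators, including the generators themselves, are ad-nilpotent, then $L$ is nilpotent. If their indices are at most $e$, then the class is bounded in terms of $e$, $m$, the identity and the field.
\end{theorem}

The next result is due to Bahturin and Zaicev \cite{bz}; for the quantitative form see \cite{shu99,shu00}.

\begin{theorem}\label{bz}
Let $\phi$ be an automorphism of order $n$ of a Lie algebra $L$ over $\mathbb F_p$, where $p\nmid n$. If $L_\phi$ satisfies an identity $g\equiv0$, then $L$ satisfies an identity depending only on $g$, $n$ and $p$.
\end{theorem}

For a finite $p$-group $G$ put $D_i=\prod_{jp^k\geq i}\gamma_j(G)^{p^k}$. Group commutation makes $\bigoplus_i D_i/D_{i+1}$ a graded Lie algebra over $\mathbb F_p$. Its subalgebra generated by $D_1/D_2$ is denoted by $L_p(G)$. The three parts of the next proposition come from \cite{laz}, \cite{wz} and \cite{ks99}, respectively; see also \cite{shu00}.

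\begin{proposition}\label{transfer}
Let $G$ be a finite $p$-group and $e$ a power of $p$.
\begin{enumerate}
\item If $x\in D_i$ and $x^e=1$, then $xD_{i+1}$ is ad-nilpotent of index at most $e$.
\item If a subgroup $H$ has exponent dividing $e$, then the subalgebra $\bigoplus_i(H\cap D_i)D_{i+1}/D_{i+1}$ satisfies an identity depending only on $e$ and $p$.
\item If $G$ has $m$ generators and $L_p(G)$ is nilpotent of class $c$, then $G$ has a powerful characteristic subgroup of $(c,m,p)$-bounded index.
\end{enumerate}
\end{proposition}

We will use gradings of arbitrary finite rank. Thus a \emph{graded} algebra is one of the form $L=\bigoplus_d L(d)$, where $d$ runs over the nonzero vectors with nonnegative coordinates in some $\mathbb Z^r$, and $[L(d),L(d')]\subseteq L(d+d')$. For other vectors $d$ we set $L(d)=0$. The sum of the coordinates of $d$ is denoted by $|d|$ and is called the total degree.

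A finitely generated graded Lie algebra is nilpotent exactly when it is finite-dimensional. A graded ideal of finite codimension in such an algebra contains a term of the lower central series, and hence is finitely generated as an ideal.

\begin{lemma}\label{pbw}
Let $B$ be a graded Lie algebra of finite dimension $m\geq1$ in which all total degrees are at most $s$. Let $\rho$ be a Lie homomorphism from $B$ to an associative algebra. Suppose that $B$ has a basis of homogeneous elements $b$ with $\rho(b)^e=0$. Then every product of $ems$ elements of $\rho(B)$ is zero.
\end{lemma}

\begin{proof}
In the universal enveloping algebra of $B$, such a product is a linear combination of ordered monomials in the given basis, each of total degree at least $ems$. Each of these monomials contains some basis element with exponent at least $e$.
\end{proof}

\section{Products of adjoint operators}

After linearization and a renaming of variables, any polynomial identity yields one of the form
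\begin{equation}\label{id}
\sum_{\sigma\in S_N}\alpha_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(N)}]\equiv0,\qquad \alpha_{1}=1,
\end{equation}
where $N\geq1$. We call $N$ its \emph{length}. In this section $L$ is a Lie algebra satisfying \eqref{id}.

An \emph{alphabet} is a set of letters, each having a value in $L$ and a positive integer \emph{level}. Different letters may have the same value. A word represents the product of the adjoint operators of the values of its letters, and linear relations between words refer to these operators. A factor of a word is a block of consecutive letters.

A \emph{staircase} is a factor $v_Nv_{N-1}\cdots v_1$ in which, for each $i$, the word $v_i$ begins with a letter of level $i+1$ and its other letters have level at most $i$.

\begin{lemma}\label{rearr}
Every word is a linear combination of those of its rearrangements that contain no staircase.
\end{lemma}

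\begin{proof}
Compare words of equal length lexicographically by their sequences of levels. It is enough to express a staircase $v_N\cdots v_1$ through smaller rearrangements of itself.

Let $[v_i]\in L$ be the left-normed commutator of the values of the letters of $v_i$. Then $\ad[v_i]$ equals $v_i$ plus a combination of rearrangements of $v_i$ that begin with a letter of level at most $i$. Substitute $x_j=[v_{N+1-j}]$ for $j=1,\dots,N$ in \eqref{id} and expand. The identity permutation contributes $v_N\cdots v_1$ and smaller words.

Any other permutation first differs from the identity at a place where some $[v_i]$ is replaced by $[v_{i'}]$ with $i'<i$. The part of the word before that place is not greater than $v_N\cdots v_{i+1}$, and all letters of $v_{i'}$ have level at most $i$. So this permutation contributes only smaller words.
\end{proof}

\begin{lemma}\label{count}
Let $w$ be a word of length $\ell$ without staircases, and let $\ell_i$ be the number of its letters of level greater than $i$. Suppose that, for $i=1,\dots,N$, every factor of length $c_i$ contains a letter of level greater than $i$. Then
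$$\ell\leq \max_i c_i+\sum_{i=1}^N c_i\,\ell_{i+1}.$$
\end{lemma}

\begin{proof}
Consider a position $t\geq\max c_i$ in $w$. Let $t_i$ be the last position, not exceeding $t$, whose letter has level greater than $i$. Then $t-c_i<t_i\leq t$.

Suppose that the letter at $t_i$ has level exactly $i+1$ for every $i$. Then $t_N<\dots<t_1$, and cutting the factor from $t_N$ to $t$ just before each $t_i$ gives a staircase. Hence, for some $i$, the letter at $t_i$ has level greater than $i+1$. For a given $i$, each of the $\ell_{i+1}$ such letters arises from at most $c_i$ positions $t$.
\end{proof}

\begin{lemma}\label{tight}
Let $c_1,c_2,\dots$ be positive integers and let $\eta_1,\eta_2,\dots$ be nonnegative numbers tending to $0$. There are integers $J$ and $\ell_0$, depending only on $N$ and these sequences, with the following property. A word $w$ of length $\ell\geq\ell_0$ is zero provided that, for each $j\leq J$,
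\begin{enumerate}
\item all words of length $c_j$ in the letters of level at most $j$ are zero;
\item at most $\eta_j\ell$ letters of $w$ have level greater than $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $j_1<\dots<j_{N+1}=J$ with $c_{j_i}\eta_{j_{i+1}}\leq1/(2N)$ for $i\leq N$, and put $c=\max_{i\leq N}c_{j_i}$. Assign new levels $1,\dots,N+2$ so that, for $i\leq N+1$, the new level is at most $i$ exactly when the old level is at most $j_i$.

If $w\neq0$, Lemma \ref{rearr} provides a nonzero rearrangement without staircases for the new levels. By (1), Lemma \ref{count} applies to it with the constants $c_{j_i}$. By (2), it gives $\ell\leq c+\ell/2$. So we can take $\ell_0=2c+1$.
\end{proof}

For subspaces $V,W$ of $L$, we write $[V,W]$ for the linear span of the commutators $[v,w]$.

\begin{lemma}\label{drop}
Let $N\geq2$ and let $W$ be a subspace of $L$. Every subalgebra contained in $C_L(W)\cap[L,W]$ satisfies an identity of length $N-1$.
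\end{lemma}

\begin{proof}
In \eqref{id} take $x_0,\dots,x_{N-2}\in C_L(W)$, $x_{N-1}=a\in L$ and $x_N=w\in W$. The terms in which $w$ precedes $a$ vanish. In the other terms we can move $w$ to the place just after $a$, because $\ad w$ commutes with $\ad x_i$ for $i\leq N-2$. For $y\in C_L(W)$ we have $[y,a,w]=[y,[a,w]]$.

We therefore obtain a multilinear relation in $x_0,\dots,x_{N-2}$ and $z=[a,w]$, whose coefficients do not depend on these elements. The monomial $[x_0,x_1,\dots,x_{N-2},z]$ comes only from $\sigma=1$, so its coefficient is $1$. By linearity the relation holds for all $z\in[L,W]$.
\end{proof}

\section{Graded algebras with an automorphism}

Fix a prime $p$ and positive integers $e,n$ with $p\nmid n$. A graded Lie algebra $L$ over $\mathbb F_p$, together with an automorphism $\phi$ preserving the grading, will be called \emph{admissible} if
\begin{itemize}
\item $\phi^n=1$;
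\item $L$ satisfies an identity of the form \eqref{id};
\item all homogeneous elements of $L_\phi\cup L_{-\phi}$ are ad-nilpotent of index at most $e$.
\end{itemize}

A subspace is \emph{invariant} if it is graded and $\phi$-invariant. Since $p\nmid n$, every invariant subspace has a basis of homogeneous elements of $L_\phi\cup L_{-\phi}$. For the same reason, homogeneous elements of these two kinds in an invariant section lift to homogeneous elements of the same kind. So invariant subalgebras and quotients by invariant ideals are admissible. Every finite subset lies in a finitely generated invariant subalgebra.

We call an admissible algebra \emph{just infinite} if it is finitely generated and infinite-dimensional, and all its nonzero invariant ideals have finite codimension.

\begin{lemma}\label{basic}
Let $L$ be admissible.
\begin{enumerate}
\item For each $m$ there is a number $c(m)$ such that all words of length $c(m)$ in any $m$ homogeneous elements of $L_\phi$ are zero.
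\item If $L$ is not locally nilpotent, then some homogeneous element $u$ is not ad-nilpotent. The $\phi$-orbit of any such $u$ generates an infinite-dimensional subalgebra.
\item If $I$ is an invariant ideal such that $I$ and $L/I$ are locally nilpotent, then $L$ is locally nilpotent.
\item If $L$ is finitely generated and infinite-dimensional, then it has a just infinite quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All commutators in the given elements are homogeneous and lie in $L_\phi$. By Theorem \ref{zel}, these elements generate a subalgebra of class at most $s$, where $s$ does not depend on their choice. Apply Lemma \ref{pbw} to the free nilpotent Lie algebra of class $s$ on $m$ generators, which has a basis of commutators.

(2) The first assertion follows from Theorem \ref{zel}. The subalgebra generated by the orbit of $u$ is invariant. If it were finite-dimensional, then $u$ would be ad-nilpotent by Lemma \ref{pbw}.

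(3) We may assume that $L$ is finitely generated. Then $L/I$ is finite-dimensional, and $I/[I,I]$ is a finitely generated $L/I$-module. By Lemma \ref{pbw} this module is finite-dimensional. Since $I$ is graded, it is therefore finitely generated as an algebra. So $I$ is finite-dimensional, and hence so is $L$.

(4) Graded ideals of finite codimension are finitely generated as ideals. Thus Zorn's lemma applies to the invariant ideals of infinite codimension.
\end{proof}

\begin{lemma}\label{direction}
Let $Q$ be a just infinite admissible algebra. If homogeneous elements $u,v\in Q$ are not ad-nilpotent, then their degrees are proportional.
\end{lemma}

\begin{proof}
Let $S$ be a finite $\phi$-invariant set of homogeneous generators. We use as letters the formal expressions
$$[s,{}_tu^{\phi^i}],\qquad s\in S,\quad 0\leq i<n,\quad t\geq0.$$
We call $t$ the \emph{height} of this letter. Its degree is $\deg s+t\deg u$, and the degree of a word is the sum of the degrees of its letters.

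For $t\geq1$ let $I_t$ be the ideal generated by the letters of height $t$. It is invariant. It is also nonzero: otherwise, for $p^k\geq t$, the derivation $(\ad u)^{p^k}$ would annihilate $S$ and so be zero. Hence $Q/I_t$ is finite-dimensional.

Let $R$ be the graded associative algebra generated by $\ad Q$, and let $R_t$ be the span of the words containing a letter of height $t$. Then $R_t$ is an ideal of $R$ containing $\ad I_t$. Applying Lemma \ref{pbw} to the homomorphism $Q/I_t\to R/R_t$, we find a number $c_t$ with the following property.
\begin{quote}
$(*)$ Every word of length $c_t$ is a linear combination of words of the same degree that contain a letter of height $t$.
\end{quote}

Fix $\tau>0$. Choose $1=t_1<t_2<\dots<t_{N+1}$ with $c_{t_i}/t_{i+1}\leq\tau/N$ for $i\leq N$, and put $c=\max_{i\leq N}c_{t_i}$. Assign levels $1,\dots,N+2$ so that, for $i\leq N+1$, a letter has level at most $i$ exactly when its height is less than $t_i$.

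Let $m\geq1$. Since $(\ad v)^m\neq0$, there are nonzero words of degree $m\deg v$, and there are only finitely many of them. Let $h_t(w)$ be the number of letters of height $t$ in $w$. Say that $w$ is higher than $w'$ if $h_t(w)>h_t(w')$ for the largest $t$ at which these numbers differ. Choose a highest nonzero word $w$ of degree $m\deg v$. By Lemma \ref{rearr} we may assume that it has no staircase.

Every factor of $w$ of length $c_t$ contains a letter of height at least $t$, since otherwise $(*)$ would express $w$ through higher words. So Lemma \ref{count} applies. Let $\ell$ be the length of $w$ and $T$ the sum of the heights of its letters. At most $T/t_{i+1}$ letters have level greater than $i+1$, and therefore
$$\ell\leq c+\tau T\leq c+\tau m|\deg v|.$$

Now $m\deg v-T\deg u$ is a sum of $\ell$ degrees of elements of $S$. Put $C=\max_{s\in S}|\deg s|$. It follows that the $\ell^1$-distance from $\deg v$ to the line $\mathbb R\deg u$ is at most $C(c/m+\tau|\deg v|)$. Let first $m\to\infty$ and then $\tau\to0$.
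\end{proof}

By Lemmas \ref{basic}(2) and \ref{direction}, a just infinite algebra has a well-defined \emph{direction} $\delta=\deg u/|\deg u|$, where $u$ is any homogeneous element that is not ad-nilpotent.

Let $\varepsilon_0,\dots,\varepsilon_k$ be the standard basis of $\mathbb Z^{k+1}$. An \emph{algebra with $k$ marks} is an admissible algebra $Q$, graded by $\mathbb Z^{k+1}$, that is generated by a finite-dimensional component $X=Q(\varepsilon_0)$ and elements
$$\xi_j\in Q(\varepsilon_j)\cap Q_\phi,\qquad j=1,\dots,k.$$
The elements $\xi_j$ are the marks; they are allowed to be zero. For example, the subalgebra generated by the $\phi$-orbit of a homogeneous element $u$ becomes an algebra with no marks once we rescale its grading so that $\deg u=1$.

A new mark can be added as follows. Let $\xi\in Q_\phi$ be homogeneous of degree $d^*$, and let $I$ be the ideal that it generates. Put $F^0=Q$ and $F^j=\gamma_j(I)$ for $j\geq1$, and form the Lie algebra
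$$\gr_\xi Q=\bigoplus_{j\geq0}F^j/F^{j+1}.$$
It is generated by the images of $X,\xi_1,\dots,\xi_k$ in $F^0/F^1$ and the image $\xi_{k+1}$ of $\xi$ in $F^1/F^2$. Give the image of $F^j\cap Q(d)$ in $F^j/F^{j+1}$ the degree $(d-jd^*,j)$. The generators then have degrees $\varepsilon_0,\dots,\varepsilon_{k+1}$.

The filtration is invariant and $\bigcap F^j=0$. Multilinear identities pass to $\gr_\xi Q$. If a product of adjoint operators of homogeneous elements is nonzero on $\gr_\xi Q$, then the corresponding product for their homogeneous lifts is nonzero on $Q$. Consequently $\gr_\xi Q$ is an algebra with $k+1$ marks, and it is infinite-dimensional if $Q$ is.

We say that $Q$ is a \emph{descendant} of $K$ if it is obtained from $K$ by finitely many applications of this construction and of passage to a quotient by an invariant ideal.

If $Q$ is a just infinite algebra with marks and has direction $\delta$, put
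$$Q[\lambda]=\bigoplus_{d\in\lambda\varepsilon_0+\mathbb Q\delta}Q(d),\qquad\lambda\in\mathbb Z.$$
These subspaces are invariant, $X\subseteq Q[1]$, and $[Q[\lambda],Q[\mu]]\subseteq Q[\lambda+\mu]$.

\begin{proposition}\label{marks}
Every infinite-dimensional algebra $K$ with no marks has a just infinite descendant $Q$ such that $Q[1]\cap Q_\phi=0$.
\end{proposition}

\begin{proof}
Suppose not. We construct just infinite descendants $Q_0,Q_1,\dots$, where $Q_k$ has $k$ marks. Let $Q_0$ be a just infinite quotient of $K$. Given $Q_k$, choose a nonzero homogeneous fixed element $\xi\in Q_k[1]$, and let $Q_{k+1}$ be a just infinite quotient of $\gr_\xi Q_k$. We keep the notation $X,\xi_1,\xi_2,\dots$ for the generators at all stages.

First we compare the directions $\delta^k$ of the algebras $Q_k$. Take a homogeneous element of $Q_{k+1}$ that is not ad-nilpotent, and write its degree as $(d',j)$ with $d'\in\mathbb Z^{k+1}$. It lifts to an element of $Q_k$ of degree $d'+j\deg\xi$ that is not ad-nilpotent. By Lemma \ref{direction} this degree lies in $\mathbb Q\delta^k$. Since $\deg\xi\in\varepsilon_0+\mathbb Q\delta^k$, we get
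$$d'+j\varepsilon_0\in\mathbb Q\delta^k.$$
The vectors $d'+j\varepsilon_0$ and $(d',j)$ have the same sum of coordinates. Hence $\delta^{k+1}$ and $\delta^k$ agree in the coordinates $1,\dots,k$. So there are numbers $\theta_1,\theta_2,\dots\geq0$ such that
$$\delta^k=(1-\theta_1-\dots-\theta_k,\ \theta_1,\dots,\theta_k)\quad\text{for all }k.$$
Their sum is at most $1$, and so $\eta_j=\sum_{i>j}\theta_i$ tends to $0$.

Next, let $B_j$ be the quotient of $Q_j$ by the ideal generated by the element $\xi$ chosen in $Q_j$. It is finite-dimensional, because $Q_j$ is just infinite. For each $i$ there is a natural homomorphism $Q_i\to B_i\to Q_{i+1}$, which commutes with $\phi$ and sends homogeneous elements to homogeneous elements. So, for every $k>j$, the subalgebra of $Q_k$ generated by $X,\xi_1,\dots,\xi_j$ is an image of $B_j$. By Lemma \ref{pbw} there is a number $c_j$, independent of $k$, such that all words of length $c_j$ in $X,\xi_1,\dots,\xi_j$ are zero on $Q_k$.

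Take $J$ and $\ell_0$ from Lemma \ref{tight} for the sequences $(c_j)$ and $(\eta_j)$, and let $k>J$. In $Q_k$ use the alphabet consisting of a basis of $X$, of level $1$, and the marks $\xi_i$, of level $i$. Choose a homogeneous $u\in Q_k$ that is not ad-nilpotent. The nonzero operator $(\ad u)^{\ell_0}$ is a linear combination of words of length $\ell=\ell_0|\deg u|$, each containing $\xi_i$ exactly $\theta_i\ell$ times for $i=1,\dots,k$. By Lemma \ref{tight} all these words are zero, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{lie}}

We keep the notation of Section 5. Let $r\geq0$. An admissible algebra $L$ is said to have \emph{type} $(m_1,\dots,m_r)$ if there is a nonzero word of length $2^r$ with the following properties.
\begin{itemize}
\item For $j=1,\dots,r$, exactly $2^{r-j}$ positions are occupied by letters of level $j$. At most $m_j$ different letters of level $j$ occur, and their values are homogeneous elements of $L_\phi$.
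\item The remaining letter has level $r+1$, and its value is homogeneous.
\end{itemize}
Every nonabelian admissible algebra has the empty type, corresponding to $r=0$. By lifting the letters we see that $L$ has every type that one of its descendants has.

\begin{proposition}\label{step}
Let $n$ be prime and $N\geq2$. Assume that all admissible algebras with an identity of length $N-1$ are locally nilpotent. Let $K$ be an infinite-dimensional algebra with no marks that satisfies \eqref{id}. Then there are another such algebra $K'$ and an integer $k\geq1$ with the following property: whenever $K'$ has type $(m_1,\dots,m_r)$, the algebra $K$ has type $(k,km_1,\dots,km_r)$.
\end{proposition}

\begin{proof}
Let $Q$ be the descendant provided by Proposition \ref{marks}. Denote its marks by $\xi_1,\dots,\xi_k$ and its direction by $\delta$. Put
$$M=Q[0],\qquad W=Q[1],\qquad P=[Q[-1],W].$$
Then $M$ is an invariant subalgebra, $P$ is an invariant ideal of $M$, and $W$ is an $M$-module on which $\phi$ has no nonzero fixed points. By Lemma \ref{basic}(2), $M$ is not locally nilpotent.

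We claim that $P$ is locally nilpotent. Let $B$ be a finitely generated invariant subalgebra of $P$. Adjoin a primitive $n$th root of unity to the ground field, and denote extension of scalars by a bar. The algebra $\overline B$ is generated by finitely many homogeneous eigenvectors of $\phi$. Let $b$ be a commutator in these generators.

If $b$ is fixed, it is a linear combination of homogeneous elements of $Q_\phi$, and so it is ad-nilpotent by Lemma \ref{basic}(1). Otherwise $b$ is an eigenvector whose eigenvalue is a primitive $n$th root of unity, since $n$ is prime. Then, for each eigenvector $z\in\overline W$, one of the elements $[z,{}_jb]$ with $0\leq j<n$ is fixed, and hence is zero. In both cases $b$ acts nilpotently on $\overline W$.

It follows that the image of $b$ in $\mathfrak{gl}(\overline W)$ is ad-nilpotent. By Theorem \ref{zel} the image of $\overline B$ is nilpotent. Thus, for some $s$,
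$$\gamma_s(B)\subseteq C_Q(W)\cap[Q,W].$$
By Lemma \ref{drop} and our assumption, $\gamma_s(B)$ is locally nilpotent. Lemma \ref{basic}(3) now shows that $B$ is nilpotent, which proves the claim.

Using Lemma \ref{basic}(3) again, we see that $([M,M]+P)/P$ is not locally nilpotent. By Lemma \ref{basic}(2) it contains an infinite-dimensional subalgebra $K'$ generated by the orbit of a homogeneous element. We regard $K'$ as an algebra with no marks.

A homogeneous element $y\in K'$ is the image of an element of $[M,M]$ of some degree $d\in\mathbb Q\delta$. Since $X$ and the marks generate $Q$, that element lies in
$$[Q(d-\varepsilon_0),X]+\sum_{j=1}^k[Q(d-\varepsilon_j),\xi_j].$$
The first summand is contained in $P$. Therefore
\begin{equation}\label{split}
y=\sum_{j=1}^k[a_j,\xi_j]+P,\qquad a_j\in Q(d-\varepsilon_j).
\end{equation}
In particular $k\geq1$. If $y$ is fixed, we can average \eqref{split} over the powers of $\phi$. Since the marks are fixed, we may then assume that all $a_j$ are fixed.

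Now take a word showing that $K'$ has type $(m_1,\dots,m_r)$. For each of its letters $y$, choose one expression \eqref{split}, and replace $\ad y$ by
$$\sum_{j=1}^k(\ad a_j\ad\xi_j-\ad\xi_j\ad a_j).$$
The resulting operator is nonzero on $M$. So its expansion contains a word that is nonzero on $Q$. Give the marks level $1$, and give the letters $a_j$ arising from a letter of level $i$ the level $i+1$. The word has length $2^{r+1}$, and marks occupy $2^r$ of its positions. Each of the original letters gives rise to at most $k$ new ones. Hence $Q$ has type $(k,km_1,\dots,km_r)$, and so does $K$.
\end{proof}

\begin{proposition}\label{prime}
If $n$ is prime, then every admissible algebra is locally nilpotent.
\end{proposition}

\begin{proof}
We use induction on the length $N$ of the identity. For $N=1$ the algebra is abelian. Let $N\geq2$ and suppose that there is a counterexample. By Lemma \ref{basic}(2) it contains an infinite-dimensional algebra $K_0$ with no marks.

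Repeated use of Proposition \ref{step} gives algebras $K_1,K_2,\dots$ and integers $k_1,k_2,\dots$, where $k_i$ belongs to the step from $K_{i-1}$ to $K_i$. Each $K_r$ has the empty type. Going back $r$ steps, we find that $K_0$ has type
$$(m_1,\dots,m_r),\qquad m_j=k_1\cdots k_j.$$
This holds for every $r$, and the numbers $m_j$ do not depend on $r$.

Put $c_j=c(m_1+\dots+m_j)$, using Lemma \ref{basic}(1) for $K_0$, and put $\eta_j=2^{-j}$. Take $J$ and $\ell_0$ from Lemma \ref{tight}, and choose $r\geq J$ with $2^r\geq\ell_0$. In a word showing that $K_0$ has type $(m_1,\dots,m_r)$, exactly $2^{r-j}=\eta_j2^r$ letters have level greater than $j$, for each $j\leq J$. So this word is zero by Lemma \ref{tight}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}.]
For $n=1$ this is Theorem \ref{zel}. Let $n$ be prime. Consider the free Lie algebra $F$ over $\mathbb F_p$ on generators $x_{ij}$ of degree $1$, where $1\leq i\leq m$ and $j\in\mathbb Z/n\mathbb Z$. Let $\phi$ send $x_{ij}$ to $x_{i,j+1}$. Factor out the ideal generated by all values of $f$ and all elements $[b,{}_ea]$, where $b\in F$ and $a$ is a homogeneous element of $F_\phi\cup F_{-\phi}$. This ideal is invariant and the quotient is admissible. By Proposition \ref{prime} the quotient is nilpotent. It depends only on $e,f,m,n,p$, and $L$ is a homomorphic image of it.

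For composite $n$ we use induction on $n$. Let $q$ be a prime divisor of $n$ and put $\psi=\phi^{n/q}$. Let $a$ be a homogeneous element of $L_\psi$, and let $B$ be the subalgebra generated by the $\phi$-orbit of $a$, graded so that $\deg a=1$. Since $\phi^{n/q}$ acts trivially on $B$, by induction the class of $B$ is $(e,f,n,p)$-bounded, and hence so is its dimension. By Lemma \ref{pbw}, $a$ is ad-nilpotent in $L$ of $(e,f,n,p)$-bounded index.

Also $L_{-\psi}\subseteq L_{-\phi}$, because $\phi-1$ divides $\psi-1$. Thus all homogeneous elements of $L_\psi\cup L_{-\psi}$ are ad-nilpotent of $(e,f,n,p)$-bounded index. As $\psi^q=1$, the result follows from the prime case.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}.]
The hypotheses are inherited by $\phi$-invariant subgroups, the order of the induced automorphism being a divisor of $n$. By Lemma \ref{coprime}, for each prime $p$ dividing $|G|$ there is a $\phi$-invariant Sylow $p$-subgroup, and it is generated by elements of order dividing $e$. In particular $p$ divides $e$. It therefore suffices to treat the case where $G$ is a $p$-group and $e$ is a power of $p$. To bound the order of a given element, we may replace $G$ by the subgroup generated by the $\phi$-orbit of that element. So we assume that $G$ has at most $n$ generators.

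Let $L=L_p(G)$, with the induced action of $\phi$. It is generated by $L(1)$, and $\dim L(1)\leq n$. By Lemma \ref{coprime}(1), a homogeneous element of $L_\phi$ of degree $i$ is the image of an element of $D_i\cap G_\phi$. A homogeneous element of $L_{-\phi}$ of degree $i$ is the image of $x^{-1}x^\phi$ for some $x\in D_i$. By Proposition \ref{transfer}(1), all these elements are ad-nilpotent of index at most $e$.

Proposition \ref{transfer}(2), applied to $G_\phi$, shows that $L_\phi$ satisfies an identity depending only on $e$ and $p$. By Theorem \ref{bz}, $L$ satisfies a multilinear identity that depends only on $e$, $p$ and the order of $\phi$ on $L$. Theorem \ref{lie} now shows that $L$ is nilpotent of $(e,n)$-bounded class.

By Proposition \ref{transfer}(3), $G$ has a powerful characteristic subgroup $H$ of $(e,n)$-bounded index. Since $H$ is generated by $H_\phi\cup H_{-\phi}$, its exponent divides $e$ by Lemma \ref{powerful}. Hence the exponent of $G$ divides $e\,|G:H|$.
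\end{proof}

\begin{proof}[Proof of Corollary \ref{sol}.]
We use induction on $|A|$, the case $A=1$ being trivial. Let $A_0$ be a normal subgroup of prime index in $A$, and choose $a\in A\setminus A_0$. The subgroup $C=C_G(A_0)$ is $a$-invariant, with $C_a=C_G(A)$ and $C_{-a}\subseteq G_{-a}$. By Theorem \ref{main}, the exponent $e_0$ of $C$ is $(e,|A|)$-bounded. The action of $A_0$ on $G$ satisfies the hypotheses of the corollary with $ee_0$ in place of $e$, so the induction hypothesis applies.
\end{proof}

\end{document}
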